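# PHASE RANDOMIZATION AND TYPICALITY IN THE EXACT DYNAMICS OF TWO DILUTE BOSE GASES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions randomize the relative phase of two separated Bose-Einstein condensates. This is usually inferred from a two-mode model. We prove it from the $N$-body Schrödinger equation in three-dimensional periodic boxes, in the Gross-Pitaevskii regime and beyond. The result covers every low-energy state with a sufficiently uncertain population imbalance, and every sufficiently long time window, however late. In the Gross-Pitaevskii regime, for bounded excitation energy and an imbalance spread over about $\sqrt N$ values, at most times no measurement on $o(N)$ atoms distinguishes the state from a random-phase ensemble. The threshold $o(N)$ is optimal.

*Keywords:* Bose-Einstein condensates, interference, typicality, phase diffusion.

## 1. Introduction

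Two condensates that overlap produce fringes [1]. If they are independent, the offset of the fringes changes from run to run, and the relative phase can be regarded as an outcome of the measurement [2,3]. If they come from a coherent splitting, the phase is initially well defined, but interactions are expected to erase it [3–6]. This prediction rests on few-mode models or on the Bogoliubov approximation [7].

Facchi *et al.* showed that interference is typical for random two-mode states spread over $n=o(N)$ values of the imbalance $\ell$ [8]. In Ref. [9] they looked for a dynamical origin of the randomness. They evolved a coherent state with a two-mode Hamiltonian proportional to $\ell^2$ and tested its phases numerically for pseudorandomness. On this basis they proposed that a random-phase ensemble describes the system at a generic time.

To our knowledge, this proposal has not been proved for a microscopic Hamiltonian. The derivations of the Gross-Pitaevskii (GP) equation [10,11] concern times at which there is still a single condensate. The low-lying spectrum is known up to $O(N^{-1/4})$ [12], and with comparable accuracy beyond the GP regime [13], but the frequencies responsible for dephasing are spaced by $O(1/N)$. In the mean-field regime, the two-mode approximation [14] and the energy needed to add a particle [15,16] have been studied for ground states. General equilibration theorems [17,18] require information on energy gaps that is unavailable here.

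In this article we prove the proposal for a dilute gas with all its modes retained. There is no upper limit on time, the initial state is any low-energy state, and the order of the correlations may grow with $N$. The main tool is an operator form of the Josephson relation: in the GP regime, adding a suitably correlated particle changes the excitation Hamiltonian only by a relative amount $O(1/N)$.

Section 2 describes the system and its initial states, and Section 3 the observables and the result. Section 4 controls the pair correlations, which are used in Section 5 to add a particle. In Section 6 we construct a relative-phase operator. Interference is treated in Section 7 and phase randomization in Section 8.

## 2. Low-Energy States of a Split Gas

An even number $N$ of bosons is distributed between two copies $a,b$ of the unit torus $\Lambda=\mathbb R^3/\mathbb Z^3$. As in Ref. [9], there is neither tunneling nor interaction between the two parts. With $\mathfrak H_m=L^2_{\rm sym}(\Lambda^m)$, the Hilbert space is $\bigoplus_\ell\mathfrak H_{N/2+\ell}\otimes\mathfrak H_{N/2-\ell}$, and

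$$
H=\bigoplus_\ell\big(H_{N/2+\ell}\otimes1+1\otimes H_{N/2-\ell}\big),\qquad
H_m=-\sum_{j=1}^m\Delta_j+\sum_{i<j}V(x_i-x_j).\tag{1}
$$

We fix a bounded, radial, compactly supported $v\ge0$, not zero almost everywhere, and set

$$
V(x)=(N/G)^2\,v(Nx/G),\qquad G=N^\kappa,\qquad 0\le\kappa<2/13 .
$$

The scattering length $a_s$ of $V$ is proportional to $G/N$, and $\kappa=0$ is the GP regime. Throughout, $N$ is large, and the positive constants $c,C$ depend only on $v$ and $\kappa$.

The effective coupling $g$ and the scattering function $f=1-w$ are defined on $\Lambda$ by

$$
(-2\Delta+V)f=g,\qquad \int f=1 .\tag{2}
$$

The function $f$ is even, and it is nonnegative because $(-2\Delta+V)^{-1}$ preserves positivity. Testing (2) against $1$ and $f$, and taking Fourier coefficients, gives

$$
g=\int Vf=2\|\nabla w\|_2^2+\int Vf^2,\qquad w_0=0,\qquad w_p=\frac{\widehat{Vf}(p)}{2p^2}\quad(p\neq0).\tag{3}
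$$

By Cauchy-Schwarz, $g\le\|V\|_1\le Ca_s$. Moreover, $w$ is the convolution of $Vf$ with a kernel $1/(8\pi|x|)+O(1)$. Hence $f\le1+Cg$, and then $|w(x)|\le Ca_s/|x|$.

Let $f_0$ be the scattering solution in $\mathbb R^3$, so that $1-f_0=(8\pi|x|)^{-1}*(Vf_0)$ and $\int Vf_0=8\pi a_s$. The two convolution formulas give $\int Vf_0(1-f)=\int Vf(1-f_0)+O(ga_s)$. In summary,

$$
g=8\pi a_s\,[1+O(a_s)]\asymp \frac GN,\qquad |w_p|\le\frac g{2p^2},\qquad |w(x)|\le\frac{Cg}{|x|},\qquad\|w\|_2\le Cg .\tag{4}
$$

Let $\mathcal N_+$ count the particles with nonzero momentum, and let $I=\{m:|m-N/2|\le N/4\}$. The only many-body input to the main proof is the condensation estimate of Fournais [19, Theorem 3.1], which in our units reads

$$
H_m\ge4\pi a_sm^2-C(ma_s)^{5/2}+c\,\mathcal N_+,\qquad m\in I.\tag{5}
$$

Reference [19] is phrased for $\kappa>0$. Its proof only requires the torus to be longer than $2/K$ healing lengths, with $K$ any sufficiently large constant, so it includes $\kappa=0$. For that case see also Ref. [20].

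By (4) and (5), we can fix $C_0>0$ such that the excitation energy satisfies

$$
h_m:=H_m-\frac g2m(m-1)+C_0G^{5/2}\ \ge\ c\,(\mathcal N_++1),\qquad m\in I.\tag{6}
$$

Writing $h_a,h_b$ for this operator in the two boxes, we have exactly

$$
H=g\ell^2+h_a+h_b+\text{const}.\tag{7}
$$

The first term is the model of Ref. [9]. The other two depend on $\ell$ and are not small.

For $\zeta\ge1$, let $\mathcal L_\zeta$ be the invariant subspace on which $|\ell|\le N/4$, $h_a\le\zeta$ and $h_b\le\zeta$. The initial state is any pure or mixed state supported in $\mathcal L_\zeta$. From its conserved imbalance distribution $P_\ell$ we form

$$
n=\Big(\sum_\ell P_\ell^2\Big)^{-1},\qquad \sigma^2=\sum_\ell\ell^2P_\ell,\qquad \eta=\frac{G^4\zeta}N+\frac{\sigma^2}{N^2}.\tag{8}
$$

The number $n$ is an effective dimension of the kind used in Refs. [17,18]. For a flat distribution it is the $n$ of Ref. [9], and for a binomial one $n\simeq\sqrt{\pi N}$.

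## 3. Observables and the Random-Phase Ensemble

All measurements on $k$ atoms are described by the reduced density matrix $\gamma^{(k)}(t)$, normalized to unit trace. Let $\psi_a,\psi_b$ be the constant modes of the two boxes, and let $|j\rangle$ have $j$ atoms in $\psi_a$ and $k-j$ in $\psi_b$. The phase states are

$$
|\varphi\rangle=\Big(\frac{e^{i\varphi/2}\psi_a+e^{-i\varphi/2}\psi_b}{\sqrt2}\Big)^{\otimes k}=\sum_{j=0}^kb_je^{i(j-k/2)\varphi}|j\rangle,\qquad b_j^2=2^{-k}\binom kj .
$$

A completely random phase corresponds to

$$
\bar\gamma^{(k)}=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}|\varphi\rangle\langle\varphi|=\sum_jb_j^2|j\rangle\langle j| .
$$

We shall prove the following.

**Theorem.** *Let the initial state be supported in $\mathcal L_\zeta$ and evolve with (1). There are probability measures $\nu_t$ such that, for all $t$ and $1\le k\le N$,*

$$
\Big\|\gamma^{(k)}(t)-\int d\nu_t(\varphi)\,|\varphi\rangle\langle\varphi|\Big\|_1^2\le Ck\eta .\tag{9}
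$$

*Moreover, for all $t_0\in\mathbb R$ and $T>0$,*

$$
\frac1T\int_{t_0}^{t_0+T}\big\|\gamma^{(k)}(t)-\bar\gamma^{(k)}\big\|_1^2\,dt\le C\Big[k\eta+\frac{G^{5/2}\zeta\sqrt k}{n}+\frac{\ln2k}{n\,g\,T}\Big].\tag{10}
$$

Equation (10) is the main result. Take first $\kappa=0$ and $k$ fixed. The phase is then random at most times of every window with $T\gg N/n$, provided that $n\gg\zeta$ and $\sigma=o(N)$. For bounded $\zeta$, this includes flat distributions over the whole range $1\ll n\ll N$.

If $n\asymp\sigma\asymp\sqrt N$ and $\zeta$ is bounded, the right-hand side of (10) is of order

$$
\sqrt{\frac kN}+\frac{\sqrt N\,\ln2k}{T},
$$

so all orders $k=o(N)$ are randomized. For $0<\kappa<1/10$ and $\zeta\asymp G^{5/2}$, the same holds for $k=o(N^{1-10\kappa})$.

A sharp energy cutoff is not essential. If a state has weight $q\le1/2$ outside $\mathcal L_\zeta$, its normalized projection stays within $2\sqrt q$ of it in trace norm and has imbalance probabilities at most $2P_\ell$. Both bounds then hold with $Cq$ added.

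## 4. Pair Correlations in the Self-Interacting Gas

In this section and the next we work in one box. Let $a_x=\sum_pe^{ipx}a_p$, with $p\in2\pi\mathbb Z^3$, and let $\mathcal K=\sum_pp^2a_p^\dagger a_p$.

Short-range correlations make the kinetic and potential energies large even in the ground state. We subtract them by completing squares, in a simplified version of the method of Refs. [13,21]. Define

$$
c_p=a_p+w_pa_{-p}^\dagger a_0^2\quad(p\ne0),\qquad d_{xy}=a_xa_y-f(x-y)a_0^2,
$$

$$
\mathcal K_c=\sum_{p\ne0}p^2c_p^\dagger c_p,\qquad\mathcal V_c=\frac12\iint V(x-y)\,d_{xy}^\dagger d_{xy}\,dx\,dy .
$$

In $\mathcal K_c+\mathcal V_c$ the terms $a_p^\dagger a_{-p}^\dagger a_0^2$ generated by the subtractions, with $p\ne0$, cancel by (3), as do their adjoints. The operator $a_0^{\dagger2}a_0^2$ acquires the additional coefficient $\|\nabla w\|_2^2+\frac12\int Vf^2-g=-g/2$. Thus

$$
\mathcal K_c+\mathcal V_c=H_m-\frac g2a_0^{\dagger2}a_0^2+a_0^{\dagger2}a_0^2\sum_{p\ne0}p^2w_p^2\,a_p^\dagger a_p .
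$$

Since $m(m-1)-a_0^{\dagger2}a_0^2\le2N\mathcal N_+$ and $p^2w_p^2\le Cg^2$, Eq. (6) gives

$$
\mathcal K_c+\mathcal V_c\le CG^2h_m,\qquad m\in I.\tag{11}
$$

Next, write $\langle\mathcal N_+\mathcal K\rangle_\psi=\sum_pp^2\|(\mathcal N_++1)^{1/2}a_p\psi\|^2$ and express $a_p$ through $c_p$. This yields

$$
\mathcal N_+\mathcal K\le2N\mathcal K_c+2N^2(\mathcal N_++2)\sum_{p\ne0}p^2w_p^2\,(1+a_p^\dagger a_p).
$$

The last sum is at most $g/2+Cg^2N$. Using also $\mathcal K\le\mathcal N_+\mathcal K$, we obtain

$$
Y:=(\mathcal N_++1)(1+\mathcal K/N)\le CG^2h_m,\qquad m\in I.\tag{12}
$$

Let $Q$ project onto nonzero momenta, and let $d\Gamma$ denote second quantization. If $O=QOQ$, then on the sector with $s$ excited particles $d\Gamma(O)$ is a sum of $s$ terms. Hence

$$
\|d\Gamma(O)\xi\|^2\le\langle\xi,\mathcal N_+\,d\Gamma(O^\dagger O)\xi\rangle .\tag{13}
$$

We apply this to the operator

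$$
W_x=\sum_jw(x-x_j),\qquad\text{which satisfies}\quad\int W_x\,dx=0 .
$$

Its condensate-condensate part vanishes because $w_0=0$. The two mixed parts contribute at most $2\sqrt N\|w\|_2\|(\mathcal N_++1)^{1/2}\xi\|$ to $\|W_x\xi\|$. For the remaining part, (4) and Hardy's inequality give $Q\,w(x-\cdot)^2Q\le Cg^2(-\Delta)$. Therefore, for every $x$ and every $\xi$ with at most $N$ particles,

$$
\|W_x\xi\|\le Cg\sqrt N\,\|Y^{1/2}\xi\| .\tag{14}
$$

## 5. Adding One Particle

A new particle must be correlated with those already present, as in Dyson's trial state [22]. For $m,m+1\in I$ define

$$
(J\psi)(x_1,\dots,x_m,x)=(1-W_x)\,\psi(x_1,\dots,x_m),
$$

and let $B:\mathfrak H_m\to\mathfrak H_{m+1}$ be $J$ followed by projection onto symmetric functions. Since $w$, $\nabla w$ and $\Delta w$ are bounded, $B$ maps the domain of $h_m$ into that of $h_{m+1}$.

We claim that, for all $\psi,\psi'$ in these domains,

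$$
\big|\langle\psi',(h_{m+1}B-Bh_m)\psi\rangle\big|\le Cg\,G^{5/2}\,\|h_{m+1}^{1/2}\psi'\|\,\|h_m^{1/2}\psi\| .\tag{15}
$$

This is the Josephson relation announced in the Introduction. The new particle costs the chemical potential $gm$, and the excitations are almost unaffected.

Equation (2) reads $2\Delta w+Vf=g$. With it, direct differentiation gives

$$
(h_{m+1}J-Jh_m)\psi=\Big[gmW_x-2\sum_j\nabla w(x-x_j)\cdot\nabla_j-\sum_{i\ne j}V(x-x_i)\,w(x-x_j)\Big]\psi .
$$

Because $\psi'(\cdot,x)=a_x\psi'/\sqrt{m+1}$, the matrix element in (15) equals $(R_1+R_2+R_3)/\sqrt{m+1}$, where

$$
\begin{aligned}
R_1&=gm\int\langle a_x\psi',W_x\psi\rangle\,dx,\\
R_2&=2\sum_{p,q\ne0}w_p\,(p\cdot q)\,\langle a_p\psi',a_{q-p}^\dagger a_q\psi\rangle,\\
R_3&=-\iint V(x-y)\,\langle a_xa_y\psi',W_xa_y\psi\rangle\,dx\,dy .
\end{aligned}
$$

Normalize the two norms on the right of (15) to one. In both vectors we then have $\langle\mathcal N_++1\rangle\le C$ and $\langle Y+\mathcal K_c+\mathcal V_c\rangle\le CG^2$. It suffices to show that $|R_i|\le CG^{7/2}/\sqrt N$.

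*The first term.* Since $\int W_x\,dx=0$, we may replace $a_x$ by $a_x-a_0$. Now $\int\|(a_x-a_0)\psi'\|^2dx=\langle\mathcal N_+\rangle_{\psi'}$, so (14) gives

$$
|R_1|\le C\,gN\cdot g\sqrt N\,G\le CG^3/\sqrt N .
$$

*The second term.* The terms with $q=p$ contribute at most $g\sqrt N\sum_{p\ne0}\|a_p\psi'\|\|a_p\psi\|\le CG/\sqrt N$. The others sum to $2\sum_pw_p\langle a_p\psi',D_p\psi\rangle$, where, by (13),

$$
D_p=\sum_{q\ne0,p}(p\cdot q)\,a_{q-p}^\dagger a_q,\qquad\|D_p\psi\|\le|p|\,\|(\mathcal N_+\mathcal K)^{1/2}\psi\|\le C|p|\,G\sqrt N .
$$

Insert $a_p=c_p-w_pa_{-p}^\dagger a_0^2$. The part containing $c_p$ is bounded by

$$
C\|w\|_2\,\|\mathcal K_c^{1/2}\psi'\|\,G\sqrt N\le CG^3/\sqrt N .
$$

In the other part we move $a_{-p}$ to the right. It commutes with $D_p$, since $q=0$ is absent from the sum. That part is therefore bounded by

$$
\begin{aligned}
&2\sum_{p\ne0}\sum_{q\ne0,p}w_p^2\,|p||q|\,\|a_{q-p}a_0^2\psi'\|\,\|a_qa_{-p}\psi\|\\
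&\qquad\le2\Big(\sum_pp^2w_p^4\Big)^{1/2}N\,\|\mathcal N_+^{1/2}\psi'\|\,\|(\mathcal N_+\mathcal K)^{1/2}\psi\|\le Cg^2N^{3/2}G\le CG^3/\sqrt N .
\end{aligned}
$$

*The third term.* Insert $a_xa_y=d_{xy}+f(x-y)a_0^2$. As $Y$ is a nondecreasing function of the occupation numbers, $\int\|Y^{1/2}a_y\psi\|^2dy\le N\langle Y\rangle_\psi$. By Cauchy-Schwarz and (14), the part containing $d_{xy}$ is at most

$$
C\|\mathcal V_c^{1/2}\psi'\|\,\big(\|V\|_1\,g^2N^2\langle Y\rangle_\psi\big)^{1/2}\le CG^{7/2}/\sqrt N .
$$

The remaining part is $-\iint(Vf)(x-y)\langle W_xa_0^2\psi',a_y\psi\rangle\,dx\,dy$. Here $a_y$ may be replaced by $a_y-a_0$, again because $\int W_x\,dx=0$. This gives the bound

$$
g\,\sup_x\|W_xa_0^2\psi'\|\,\|\mathcal N_+^{1/2}\psi\|\le Cg^2N^{3/2}G\le CG^3/\sqrt N ,
$$

and (15) is proved.

## 6. The Relative Phase

We now turn $B$ into a unitary operator. We may assume that $G^4\zeta/N$ is smaller than any prescribed constant, since otherwise (9) and (10) are trivial.

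Following Ref. [23], we label states by the occupation numbers of the nonzero momenta. This identifies $\mathfrak H_m$ with the subspace $\mathcal N_+\le m$ of the Fock space $\mathcal F_+$ of excitations. We extend by zero to $\mathcal F_+$ the operator $B$, the operator $y_m=\zeta(\zeta+h_m)^{-1}$, and the spectral projection $\chi_m$ of $h_m$ onto $[0,2\zeta]$.

Fix $F\in C_c^\infty(\mathbb R)$ with $F=0$ on $[0,\frac13]$, $-1\le F\le0$ on $[\frac13,\frac12]$, and $F(y)=1/y-3$ on $[\frac12,1]$. The truncated energy $X_m=\zeta F(y_m)$ equals $h_m-2\zeta$ where $h_m\le\zeta$. It is at least $-\zeta$ elsewhere, and $X_m(1-\chi_m)=0$.

The resolvent identity and (15) give $\|y_{m+1}B-By_m\|\le CgG^{5/2}$, because $\sqrt h/(\zeta+h)\le1/(2\sqrt\zeta)$. By Duhamel's formula, $\|e^{isy_{m+1}}B-Be^{isy_m}\|\le C|s|gG^{5/2}$. Integrating against the Fourier transform of $F$, we find

$$
\|X_{m+1}B-BX_m\|\le CgG^{5/2}\zeta .\tag{16}
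$$

On low-energy states $B$ is close to the identity. Indeed,

$$
B=\Big(1-\frac{\mathcal N_+}{m+1}\Big)_+^{1/2}-E,
$$

where $E\psi$ is the symmetric projection of $W_x\psi$. The first term differs from $1$ by at most $(\mathcal N_+/(m+1))^{1/2}$. For the second, $\|E\psi\|\le\sup_x\|W_x\psi\|$, and subtracting $a_0$ as in $R_1$ gives

$$
|\langle\psi',E\psi\rangle|\le\sqrt m\,\|w\|_2\,\|\mathcal N_+^{1/2}\psi'\|\,\|\psi\| .
$$

By (6), (12) and (14), both $(B-1)\chi_m$ and $\chi_{m+1}(B-1)$ have norm at most $CG^2\sqrt{\zeta/N}$. It follows that

$$
\tilde B=B-(1-\chi_{m+1})(B-1)(1-\chi_m)
$$

satisfies $\|\tilde B-1\|\le CG^2\sqrt{\zeta/N}$. It also satisfies (16), because $X_m$ and $X_{m+1}$ annihilate the correction.

The operator $Z=\tilde B^\dagger\tilde B-1$ has norm at most $1/2$, and (16) and its adjoint give $\|[Z,X_m]\|\le CgG^{5/2}\zeta$. By the binomial series, the unitary $u_m=\tilde B(1+Z)^{-1/2}$ obeys

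$$
\|u_m-1\|\le CG^2\sqrt{\zeta/N},\qquad\|X_{m+1}u_m-u_mX_m\|\le CgG^{5/2}\zeta .
$$

For integers $m\notin I$, give $X_m$ its value at the nearest point of $I$, and set $u_m=1$ unless $m,m+1\in I$.

Returning to two boxes, we embed the physical Hilbert space in $\ell^2(\mathbb Z)\otimes\mathcal F_+\otimes\mathcal F_+$. Let $S$ be the shift $\ell\to\ell+1$, and define

$$
X=\bigoplus_\ell\big(X_{N/2+\ell}\otimes1+1\otimes X_{N/2-\ell}\big),\qquad
U=S\bigoplus_\ell\big(u_{N/2+\ell}\otimes u_{N/2-\ell-1}^\dagger\big).
$$

The unitary $U$ raises $\ell$ by one, and we regard it as $e^{-i\hat\varphi}$. It satisfies

$$
\|U-S\|^2\le CG^4\zeta/N,\qquad\|[X,U]\|\le\varepsilon:=CgG^{5/2}\zeta .\tag{17}
$$

By (7), the evolution in $\mathcal L_\zeta$ is generated exactly by $g\ell^2+X$, up to a constant.

## 7. Interference at All Times

We may take the state $\Psi=\Psi(t)$ to be pure, by adding an ancilla on which none of our operators acts. Let $\nu_t$ be the spectral measure of $\hat\varphi$ in this state, so that

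$$
A_s(t):=\langle\Psi(t),U^s\Psi(t)\rangle=\int e^{-is\varphi}d\nu_t(\varphi).
$$

Equation (9) follows from an urn argument of de Finetti type.

Consider an occupation-number basis vector with $m_a,m_b$ atoms in $\psi_a,\psi_b$ and $m_+$ excited atoms. Projecting its first $k$ atoms on $|j\rangle$ leaves the basis vector with $m_a-j$ and $m_b-k+j$ condensed atoms and the same excitations. The amplitude is $\sqrt{\pi_j}$, where

$$
\pi_j=\binom{m_a}j\binom{m_b}{k-j}\Big/\binom Nk .
$$

Put $j_0=\lfloor k/2\rfloor$. We embed the states of the remaining $N-k$ atoms in $\ell^2(\mathbb Z)\otimes\mathcal F_+\otimes\mathcal F_+$, using the label $N_a-N/2+j_0$ when $N_a$ of them are in box $a$. Regarding $\pi_j$ as a diagonal operator, we then have

$$
\Psi=\sum_j|j\rangle\otimes S^{j_0-j}\sqrt{\pi_j}\,\Psi+\Psi_\perp ,
$$

where in $\Psi_\perp$ at least one of the first $k$ atoms is excited. The unit vector $\Phi_S=\sum_jb_j|j\rangle\otimes S^{j_0-j}\Psi$ therefore satisfies

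$$
\|\Psi-\Phi_S\|^2=\Big\langle2-2\sum_jb_j\sqrt{\pi_j}\Big\rangle_\Psi .
$$

The quantity being averaged is the squared Hellinger distance $\sum(\sqrt P-\sqrt{P'})^2$ between two sampling laws. One consists of $k$ draws without replacement from an urn with $(m_a,m_b,m_+)$ balls of three colors. The other consists of $k$ independent draws with probabilities $(\frac12,\frac12,0)$.

For three colors, sampling with and without replacement differ by at most $6k/N$ in $\ell^1$ norm [24], and hence in squared Hellinger distance. For independent draws, the squared distance is at most $k$ times that of one draw, which is bounded by

$$
2\Big(\frac{m_a}N-\frac12\Big)^2+2\Big(\frac{m_b}N-\frac12\Big)^2+\frac{m_+}N\le\frac{8\ell^2}{N^2}+\frac{5m_+}N .
$$

Since $\langle m_+\rangle\le C\zeta$ at all times by (6), the triangle inequality gives $\|\Psi-\Phi_S\|^2\le Ck\eta$.

Define $\Phi_U$ by replacing $S$ with $U$. By (17),

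$$
\|\Phi_S-\Phi_U\|^2\le\sum_jb_j^2(j-j_0)^2\,\|U-S\|^2\le Ck\eta .
$$

The $k$-atom reduced state $\Gamma(t)$ of $\Phi_U$ has entries

$$
\Gamma_{jj'}(t)=b_jb_{j'}A_{j'-j}(t),\qquad\text{that is,}\qquad\Gamma(t)=\int d\nu_t(\varphi)|\varphi\rangle\langle\varphi| .\tag{18}
$$

As $\|\gamma^{(k)}(t)-\Gamma(t)\|_1\le2\|\Psi-\Phi_U\|$, this proves (9).

Suppose that the clouds are released at time $t$ and expand without interaction, as in Ref. [9]. Up to $C\sqrt{k\eta}$ in total variation, the positions of $k$ detected atoms are obtained by drawing $\varphi$ from $\nu_t$ and then sampling independently from $\frac12|e^{i\varphi/2}\psi_a+e^{-i\varphi/2}\psi_b|^2$, with the expanded modes. For $1\ll k\ll1/\eta$, a single run thus shows fringes of maximal visibility, whatever the release time.

## 8. Phase Randomization

It remains to show that the harmonics of $\nu_t$ are small at most times. Let $\Psi_\ell$ be the components of the initial state, and take $s\ge1$. Since $X$ commutes with $\ell$,

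$$
A_s(t)=e^{igs^2t}\sum_\ell e^{2igs\ell t}\alpha_\ell(t),\qquad\alpha_\ell(t)=\langle\Psi_{\ell+s},e^{itX}U^se^{-itX}\Psi_\ell\rangle .
$$

We have $|\alpha_\ell|^2\le P_\ell P_{\ell+s}$ and, by (17), $|\dot\alpha_\ell|^2\le(s\varepsilon)^2P_\ell P_{\ell+s}$. Hence, at every time,

$$
\sum_\ell|\alpha_\ell|^2\le\frac1n,\qquad\sum_\ell|\dot\alpha_\ell|^2\le\frac{(s\varepsilon)^2}n .\tag{19}
$$

We will not need the values of the amplitudes $\alpha_\ell(t)$, only their slow variation. This is why no error accumulates with time.

Let $\mathcal J$ be an interval of length $\tau\le1/(s\varepsilon)$ starting at $t_1$. For constant coefficients $\beta_\ell$, Parseval's identity over periods of length $\pi/(gs)$ gives

$$
\int_{\mathcal J}\Big|\sum_\ell\beta_\ell e^{2igs\ell t}\Big|^2dt\le\Big(\tau+\frac\pi{gs}\Big)\sum_\ell|\beta_\ell|^2 .
$$

For $t\in\mathcal J$ we also have

$$
|A_s(t)|\le\Big|\sum_\ell\alpha_\ell(t_1)e^{2igs\ell t}\Big|+\int_{\mathcal J}\Big|\sum_\ell\dot\alpha_\ell(t')e^{2igs\ell t}\Big|\,dt' .
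$$

Minkowski's inequality and (19) show that the mean of $|A_s|^2$ over $\mathcal J$ is at most $(4/n)[1+\pi/(gs\tau)]$. Divide the window into $\lceil s\varepsilon T\rceil$ equal intervals, so that $1/\tau\le s\varepsilon+1/T$. This yields

$$
\frac1T\int_{t_0}^{t_0+T}|A_s(t)|^2dt\le\frac4n\Big(1+\frac{\pi\varepsilon}g+\frac\pi{sgT}\Big).\tag{20}
$$

To sum the harmonics, write $\bar\gamma=\bar\gamma^{(k)}$. On the span of the $|j\rangle$, Hölder's inequality and (18) give

$$
\|\Gamma-\bar\gamma\|_1^2\le\big\|\bar\gamma^{-1/4}(\Gamma-\bar\gamma)\bar\gamma^{-1/4}\big\|_2^2=\sum_{j\ne j'}b_jb_{j'}|A_{|j-j'|}|^2 .
$$

Cauchy-Schwarz with weights $1+(j-k/2)^2/k$ shows that $(\sum_jb_j)^2\le C\sqrt k$. Also $\sum_jb_jb_{j+s}\le1$, so $\sum_{j\ne j'}b_jb_{j'}/|j-j'|\le C\ln2k$. Combining these bounds with (20), $\varepsilon/g=CG^{5/2}\zeta$ and (9) proves (10). ∎

We close with three observations on the scope of the result.

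*Initially coherent states are included.* Bare two-mode states lack pair correlations and do not have low energy, but they have dressed counterparts. For $\kappa<2/13$, Ref. [13, Theorem 3] gives $\inf H_{N/2}\le4\pi a_s(N/2)^2+CG^{5/2}$. Thus $e_0=\inf h_{N/2}\le CG^{5/2}$, and we can choose $\zeta\asymp G^{5/2}$ with $\zeta\ge4e_0$.

Let $\Omega$ be the product of the ground states at $\ell=0$. By (17),

$$
\|(X-2e_0+4\zeta)U^\ell\Omega\|\le|\ell|\varepsilon .
$$

For $|\ell|\le N/4$ we have $X\ge-3\zeta$ on the orthogonal complement of $\mathcal L_\zeta$. The component of $U^\ell\Omega$ there has norm at most $2|\ell|\varepsilon/\zeta$.

For odd $n$ with $1\ll n\ll N/G^{7/2}$, the vector $n^{-1/2}\sum_{|\ell|<n/2}U^\ell\Omega$ is therefore within $o(1)$ of its normalized projection onto $\mathcal L_\zeta$. This projection has effective dimension $n(1+o(1))$ and $A_1(0)=1-o(1)$. Its phase is initially sharp.

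*The time scale $1/(gn)$ is optimal.* For the state just constructed, $[\ell^2,U]=U(2\ell+1)$ and (17) give $|\dot A_1|\le gn+\varepsilon$. For $k=1$ one has $\|\Gamma-\bar\gamma\|_1=|A_1|$. When $n\ge G^{5/2}\zeta$, first-order coherence thus survives throughout a window of length $c/(gn)$.

*The order $k=o(N)$ is optimal.* Take $\kappa=0$ and fix $\zeta$. Let $\psi\in\mathfrak H_m$ be normalized with $\langle h_m\rangle\le\zeta$, and let $\psi^{(s)}$ be its component with $\mathcal N_+=s$. The one-excitation component of $c_p\psi$ is $a_p\psi^{(2)}+w_pa_{-p}^\dagger a_0^2\psi^{(0)}$.

On a fixed large shell $L\le|p|\le2L$, Eq. (3) gives $w_p\ge g/(4p^2)$ for large $N$. Summing over the shell and using (11), we get

$$
\sqrt2\,\|\psi^{(2)}\|\ge cL^{-1/2}\|\psi^{(0)}\|-C\sqrt\zeta/L .
$$

Choosing $L$ a large multiple of $\zeta$ shows that $\mathcal N_+\ge1$ with probability at least $c/\zeta$. A sample of $k$ atoms then contains an excited one with probability at least $ck/(\zeta N)$, which never happens in $\bar\gamma^{(k)}$. Hence, at all times,

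$$
\|\gamma^{(k)}(t)-\bar\gamma^{(k)}\|_1\ge\frac{ck}{\zeta N}.
$$

## 9. Conclusions

The random-phase description proposed in Ref. [9] follows from the microscopic dynamics of two dilute Bose gases. For every low-energy state whose imbalance is sufficiently spread but small compared with $N$, it is accurate at most times of every long enough window. Single runs display interference at all times. The mechanism is that the excitations modulate the coherence between neighboring imbalance sectors slowly, while the chemical potentials give these coherences well-separated frequencies.

The proof assumes periodic boxes and bounded repulsive potentials, so inhomogeneous traps and hard cores are not covered. It also does not determine the height of the revivals predicted by the two-mode model. It shows that any revivals occupy a vanishing fraction of the time.
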